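\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Os}{O^\star}
\newcommand{\Ot}{\widetilde O}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\FVS}{\textsc{FVS}}
\newcommand{\IFVS}{\textsc{IFVS}}
\newcommand{\AFD}{\textsc{AFD}}
\newcommand{\RIAFD}{\textsc{RIAFD}}
\newcommand{\PDS}{\textsc{PDS}}

\title{Deterministic Subexponential Algorithms for\\ Deletion to Forest-like Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

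\begin{abstract}
In \textsc{Feedback Vertex Set} one must delete at most $k$ vertices of a graph so that a forest remains. We study three of its relatives. In \textsc{Independent Feedback Vertex Set} the deleted vertices must be pairwise non-adjacent. In \textsc{Almost Forest Deletion} the remaining graph may have $\ell$ edges more than a forest. In \textsc{Pseudoforest Deletion} each remaining component may contain one cycle. Gowda, Lonkar, Panolan, Patel and Saurabh gave randomized algorithms for these problems whose dependence on $k$ is between $2.7^k$ and $3^k$. We prove the following.
\begin{enumerate}
\item All four problems can be solved deterministically, in polynomial space and in time $2^{O(K(\log\log K)^2/\sqrt{\log K})}n^{O(1)}$, where $K=k+\ell$. The algorithm uses, as a black box, the tensor contraction theorem from the recent refutation of the Exponential Time Hypothesis.
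\item Without that theorem, \textsc{Almost Forest Deletion} can be solved in randomized time $\Os(\min\{2.58^k\cdot1.9^\ell,\ 2.61^k\cdot1.67^\ell\})$, and the other three problems in randomized time $\Os(2.58^k)$.
\end{enumerate}
\end{abstract}

\section{Introduction}

\textsc{Feedback Vertex Set} (\FVS) asks whether an undirected graph $G$ has a set of at most $k$ vertices that meets every cycle. Such a set is called a \emph{feedback vertex set}, or \emph{fvs}. The problem has long served as a benchmark for parameterized algorithms. Among randomized algorithms, Becker et al.~\cite{BBG} obtained time $\Os(4^k)$ by sampling, where $\Os$ hides factors polynomial in the input size. Cygan et al.~\cite{CC} obtained $\Os(3^k)$ by \emph{Cut \& Count}. Li and Nederlof~\cite{LN} combined the two methods to reach $\Os(2.7^k)$, or $\Os(2.6252^k)$ if the matrix multiplication exponent is $2$. The deterministic record is $\Os(3.460^k)$, by Iwata and Kobayashi~\cite{IK}. All this work concerned the base of the exponent, since time $\Os(2^{o(k)})$ would contradict the Exponential Time Hypothesis (ETH).

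In October 2026, two preprints refuted ETH~\cite{Claude,OpenAI}. In particular, the satisfying assignments of a 3-CNF formula with $m$ clauses can be counted in time $2^{O(m/\sqrt{\log m})}$. Building on this, Wu and Wang~\cite{WW} counted the feedback vertex sets of an $n$-vertex graph deterministically in time $2^{O(n(\log\log n)^2/\sqrt{\log n})}$. Kundu et al.~\cite{KPSXZ} derived a randomized $\Os(2^{o(k)})$ algorithm for \FVS, and Tsur~\cite{Tsur} extended it to deletion to forests that exclude a fixed finite family of graphs. We are not aware of an earlier deterministic $\Os(2^{o(k)})$ algorithm for \FVS, or of a subexponential parameterized algorithm on general graphs for any of the problems below.

\subsection{Our Problems, Results and Methods}

A graph is an \emph{$\ell$-forest} if removing at most $\ell$ edges makes it acyclic. It is a \emph{pseudoforest} if no component has more edges than vertices. Each of the following problems asks for a set $S$ of at most $k$ vertices of a graph $G$, which we call a \emph{solution}.
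\begin{description}
\item[\textsc{Independent FVS} (\IFVS):] $S$ is independent and $G-S$ is a forest.
\item[\textsc{Almost Forest Deletion} (\AFD):] $G-S$ is an $\ell$-forest.
\item[\textsc{Pseudoforest Deletion} (\PDS):] $G-S$ is a pseudoforest.
\item[\textsc{Restricted Independent Almost Forest Deletion} (\RIAFD):] $S$ is independent, $S$ avoids a given set $R\subseteq V(G)$, and $G-S$ is an $\ell$-forest.
\end{description}
The last problem was introduced by Gowda et al.~\cite{GLPPS}. It contains \IFVS{} as the case $\ell=0$, $R=\varnothing$. It contains \AFD, and hence \FVS, by subdividing every edge and putting the new vertices in $R$. Gowda et al.\ gave randomized algorithms with running time
\[
\Os\bigl(\min\{2.85^k\cdot 8.54^\ell,\ 2.7^k\cdot36.61^\ell,\ 3^k\cdot1.78^\ell\}\bigr)
\]
for \RIAFD, and $\Os(2.85^k)$ for \PDS. Our main result is the following.

\begin{theorem}\label{thm:main}
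Let $K=k+\ell+16$, with $\ell=0$ for \PDS. Both \RIAFD{} and \PDS{} can be solved deterministically, in polynomial space, in time
\[
2^{O\left(K(\log\log K)^2/\sqrt{\log K}\right)}\cdot n^{O(1)} .
\]
\end{theorem}

Theorem~\ref{thm:main} answers the questions with which~\cite{GLPPS} ends. It gives deterministic algorithms that are faster than all the randomized ones there. It also solves \AFD{} in time $\Os(c^k2^{o(\ell)})$ for every $c>1$. For the decision version of \FVS, it replaces $n$ by $k$ in the exponent of~\cite{WW}. The standard reductions from 3-SAT produce instances with $k=O(m)$ and $\ell=0$. So an exponent $o(K/\sqrt{\log K})$ would improve the 3-SAT bound quoted above.

The proof uses one recent result, the contraction theorem of~\cite{OpenAI}, stated below as Theorem~\ref{thm:contract}. We do not reprove it, and Theorem~\ref{thm:main} depends on it. That result is a preprint and its hidden constants are very large. We therefore also improve all the running times of~\cite{GLPPS} by classical means.

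\begin{theorem}\label{thm:classical}
There are Monte Carlo algorithms, without false positives and using exponential space, that solve
\begin{enumerate}
\item \RIAFD{} in time $\Os(2.58^k\cdot1.9^\ell)$ and in time $\Os(2.61^k\cdot1.67^\ell)$;
\item \PDS{} in time $\Os(2.58^k)$.
\end{enumerate}
These algorithms use neither Theorem~\ref{thm:contract} nor fast matrix multiplication.
\end{theorem}

\begin{corollary}
The bound of Theorem~\ref{thm:main} holds for \FVS, \IFVS{} and \AFD. Independently of Theorem~\ref{thm:contract}, \FVS{} and \IFVS{} can be solved in randomized time $\Os(2.58^k)$.
\end{corollary}

The proof of Theorem~\ref{thm:main} has two parts.
\begin{description}
\item[Dense Case:] We reduce any instance to $2^{O(K/\log K)}$ instances of size $K\log^{O(1)}K$. The reduction asks questions about an unknown solution, chosen so that almost all answers are ``yes''. It follows the fingerprint argument of Kleitman and Winston~\cite{KW} and the sparsification lemma~\cite{IPZ}, with a bottom-up marking of a forest as in~\cite{Kim}. We claim no priority for the idea of sparsifying \FVS; see~\cite{KPSXZ,WW}.
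\item[Sparse Case:] We recover a weighted count of solutions from tensor networks with $O(K(\log\log K)^2)$ wires. Truncating parity expansions modulo a power of two, and naming sparse sets by their indices, are techniques of~\cite{OpenAI,WW}. The factorization of determinant signs is from~\cite{WW}. We add a witness with only $O(K\log\log K)$ bits of entropy, and a telescoping approximation that checks it without randomness.
\end{description}
Theorem~\ref{thm:classical} keeps the sampling step and the random splitting of~\cite{LN,GLPPS}. The gain comes from an observation of Bojikian et al.~\cite{BCHK}: in Cut \& Count for \FVS, a cut edge needs only two states, although a cut vertex needs three.

\section{Preliminaries}

Graphs are simple unless we call them multigraphs, and logarithms are to base $2$. We write $\deg(S)=\sum_{v\in S}\deg(v)$, and $[P]$ for the truth value of $P$. Let $\cyc(G)$ be $|E(G)|-|V(G)|$ plus the number of components. Then $G$ is an $\ell$-forest if and only if $\cyc(G)\le\ell$.

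We may assume that $K$ exceeds any fixed constant, since it only serves as an upper bound on $k+\ell$. We write $\Ot(K^a)$ for $K^a\log^{O(1)}K$. From $\sum_{i\le t}\binom Ni\le(e(N+t)/t)^t$ we get
\begin{equation}\label{eq:binom}
\sum_{i\le t}\binom Ni=2^{O(t\log\log K)}\qquad\text{whenever $N=\Ot(K)$ and $t\ge K$.}
\end{equation}

\begin{lemma}[\cite{LN,GLPPS,book}]\label{lem:forest}
The following can be done in polynomial time.
\begin{enumerate}
\item Given a forest with non-negative vertex weights of total $w$, and $\beta>0$, delete at most $\beta$ vertices so that every component has weight at most $w/\beta$. In a pseudoforest, $3\beta$ vertices suffice.
\item Given a vertex set $Z$ in a forest $T$, find $Z'\supseteq Z$ with $|Z'|\le2|Z|$ such that every component of $T-Z'$ has at most two edges to $Z'$.
\end{enumerate}
\end{lemma}

A \emph{Boolean tensor network} is a multigraph whose edges, called \emph{wires}, each carry one bit. Every vertex has a table that maps the bits on its wires to an \emph{entry} in a commutative ring. The \emph{contraction} of the network is the sum, over all assignments to the wires, of the product of the entries. We use the following special case of~\cite[Theorem D.1]{OpenAI}, in the form stated in~\cite[Hypothesis 1]{WW}.

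\begin{theorem}[\cite{OpenAI}]\label{thm:contract}
Let $s\ge2$ and $p=O(s)$. Consider a bipartite Boolean tensor network over $\mathbb Z/2^p\mathbb Z$ with $O(s)$ wires, polynomially many vertices, maximum degree at most $\lceil s^{9/10}\rceil$ and description length $L$. Suppose that each entry can be computed in time $(s+L)^{O(1)}2^{O(s^{9/10})}$ and polynomial space. Then the contraction can be computed deterministically in time $(s+L)^{O(1)}2^{O(s/\sqrt{\log s})}$ and polynomial space.
\end{theorem}

\section{Restricted Independent Almost Forest Deletion}

We prove the \RIAFD{} part of Theorem~\ref{thm:main} in Section~\ref{sec:sub}, and that of Theorem~\ref{thm:classical} in Section~\ref{sec:258}. The two sections are independent.

\subsection{$2^{o(k+\ell)}$ Algorithm in Polynomial Space}\label{sec:sub}

\subsubsection{Dense Case}

Call $S\subseteq V(G)$ \emph{thin} if $|S|\le K$ and every subgraph $G'$ of $G-S$ satisfies $|E(G')|\le|V(G')|+K$. Every solution is thin.

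\begin{lemma}\label{lem:links}
Let $W$ be a given fvs of $G$ with $|W|=\Ot(K)$. In time $2^{O(K/\log K)}n^{O(1)}$ and polynomial space we can list triples $(Y,Z,\cH)$, where $Y\subseteq W$, $Z\subseteq V(G)\setminus W$ and $\cH$ is a graph on $W\setminus Y$. Every triple has the following properties.
\begin{enumerate}
\item[(a)] $|Z|$ and $|E(G[W\setminus Y])|$ are $\Ot(K)$, and $\cH$ has maximum degree $\log^{O(1)}K$.
\item[(b)] For each component $C$ of $G-W-Z$, the edges from $C$ to $W\setminus Y$ end in distinct vertices of $W\setminus Y$, and these vertices form a clique of $\cH$.
\item[(c)] For each edge $uv$ of $\cH$, some cycle of $G$ meets $W$ exactly in $u$ and $v$.
\end{enumerate}
Moreover, for every thin set $S$ there is a triple such that $Y\subseteq S$ and $S$ covers all edges of $\cH$.
\end{lemma}

\begin{proof}
Let $w=\max\{K,|W|\}$ and $M=\lceil(w/K)\log^2K\rceil$. We describe a procedure that asks questions about an unknown thin set $S$. It maintains disjoint sets $Y,U\subseteq W$, a set $Z$, a graph $\cH$ on $W$, and a multigraph $\Gamma$ on $W$ that may have loops. Initially the sets are empty and the graphs have no edges.

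A vertex of $W\setminus(Y\cup U)$ is \emph{undecided}. To \emph{query} $u$ means to ask whether $u\in S$, and to add $u$ to $Y$ if so and to $U$ if not. A pair $u,v\in W\setminus Y$, possibly with $u=v$, is \emph{open} if $uv$ is not an edge of $\cH$. Root each tree of $G-W$. For $z\notin W\cup Z$, let $T_z$ be the set of vertices reachable from $z$ by moving downwards and avoiding $Z$. Call $z$ \emph{eligible} if two distinct edges join $T_z$ to vertices $u,v$ that form an open pair. The procedure repeatedly applies the first applicable rule.
\begin{enumerate}
\item Query an undecided vertex $u$ that has at least $M$ edges of $\Gamma$ to $U\cup\{u\}$.
\item If an open pair of distinct undecided vertices $u,v$ is joined by $M$ edges of $\Gamma$, ask whether $S$ meets $\{u,v\}$. If so, add $uv$ to $\cH$. If not, add $u$ and $v$ to $U$.
\item Query an undecided vertex that has at least $M^2$ edges of $\Gamma$ to other undecided vertices.
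\item If an edge $uv$ of $G[W]$ joins an open pair and has not yet been used by this rule, add $uv$ to $\Gamma$.
\item Take an eligible vertex $z$ of maximum depth, with open pair $u,v$. Add $z$ to $Z$ and $uv$ to $\Gamma$.
\end{enumerate}
When no rule applies, it outputs $(Y,Z,\cH-Y)$. Whatever the answers are, it runs in polynomial time and asks at most $w+w^2$ questions.

Property (b) holds because Rule 5 no longer applies, and each component of $G-W-Z$ equals $T_z$ for its top vertex $z$.

During the run, the set of open pairs and the sets $T_z$ only shrink. So once Rule 5 has chosen $z$, it never chooses a descendant of $z$. Hence the sets $T_z$, taken at the moments when they are chosen, are pairwise disjoint. It follows that the edges of $\Gamma$ correspond to edge-disjoint paths and cycles of $G$ that meet $W$ only in their ends and have disjoint interiors. As $M\ge2$, this proves (c).

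Now suppose that the answers are truthful. Consider the edges of $\Gamma$ with no end in $S$. At most $K$ of their paths and cycles have a vertex of $S$ in the interior. If there are $q$ others, they form a subgraph of $G-S$ in which edges outnumber vertices by at least $q-|W|$. Hence $q\le K+|W|$, and
\begin{equation}\label{eq:inside}
\text{$\Gamma[U]$ has at most $3w$ edges.}
\end{equation}

\emph{Few answers are ``no''.} A ``no'' in Rule 1 or 2 adds at least $M$ edges to $\Gamma[U]$, so there are at most $3w/M$ of these. A ``no'' in Rule 3 turns at least $M^2$ edges into edges between $U$ and undecided vertices. Fix an undecided vertex $v$. Before such a step, $v$ has fewer than $M$ edges to $U$, by Rule 1. It has at most $M$ edges to the queried vertex, by Rule 2. So it has fewer than $2M$ edges to $U$ after the step. This number never decreases, so all such steps together give $v$ fewer than $2M$ edges to $U$. Thus Rule 3 receives at most $2Mw/M^2$ negative answers. The total is at most $5w/M\le5K/\log^2K$.

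\emph{The output is small.} An undecided vertex always has at most $M+M^2$ edges of $\Gamma$ to $W\setminus Y$. Indeed, this number grows only in Rules 4 and 5, by one, and then Rules 1 and 3 do not apply. By~\eqref{eq:inside}, at most $3w$ edges have both ends in $U$ when they are inserted. Charge every other edge to the first of its undecided ends to become decided, or to any undecided end if none does. Just before that moment, or at the end of the run, the edge joins the charged vertex to $W\setminus Y$. Therefore
\[
|Z|\le|E(\Gamma)|\le(M^2+M+3)w .
\]
If $uv\in E(\cH)$ and $u\in U$, then $v\in S$, and Rule 1 eventually puts $v$ in $Y$. So every edge of $\cH-Y$ joins undecided vertices, and $\cH-Y$ has maximum degree at most $M+1$. Every edge of $G[W\setminus Y]$ was used in Rule 4 or belongs to $\cH$. This proves (a). Truthfulness also gives $Y\subseteq S$, and that $S$ covers $\cH$.

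Finally, run the procedure on every sequence of answers with at most $5K/\log^2K$ negative ones. Discard the outputs that violate the bounds just proved. There are at most $(w^2+w+1)^{5K/\log^2K}=2^{O(K/\log K)}$ sequences.
\end{proof}

\begin{definition}
An \emph{annotated instance} consists of a graph $H$, an fvs $X$ of $H$, integers $k$ and $\ell$, and a set $\Phi$ of clauses. Each clause has at most two literals, of the form $v\in S$ or $v\notin S$. If a clause mentions two vertices, then they are adjacent or one of them is in $X$. The question is whether some set $S$ of at most $k$ vertices satisfies $\Phi$ and leaves an $\ell$-forest. The \emph{size} of the instance is $|V(H)|+|E(H)|+|\Phi|$.
\end{definition}

\begin{lemma}[Sparsification]\label{lem:sparsify}
Suppose we are given an instance of \RIAFD{} and an fvs $X$ with $|X|\le6K$. In time $2^{O(K/\log K)}n^{O(1)}$ and polynomial space we can list annotated instances such that the input is a yes-instance if and only if one of them is. Each has size $\Ot(K)$, an fvs of size at most $6K$, and parameters no larger than those of the input.
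\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:links} to $G$ and $X$. For each triple $(Y_1,Z_1,\cH_1)$, extend $Z_1$ to a set $Z_1'$ by Lemma~\ref{lem:forest}(2) in the forest $G-X$. Put $G_1=G-Y_1$ and $W=(X\setminus Y_1)\cup Z_1'$. By (a) and (b), only $\log^{O(1)}K$ edges of $G_1$ leave each component of $G_1-W$.

Apply Lemma~\ref{lem:links} again, to $G_1$ and $W$. For each triple $(Y_2,Z_2,\cH_2)$, put $Y=Y_1\cup Y_2$ and $W'=W\setminus Y_2$. Skip the triple unless $Y$ is independent, avoids $R$ and has size at most $k$. Otherwise delete $Y$, add its neighbours to $R$, decrease $k$ by $|Y|$, and require the solution to cover $\cH_2$.

A solution of this new instance, together with $Y$, solves the input. Conversely, a solution $S$ of the input is thin in $G$, and $S\setminus Y_1$ is thin in $G_1$. So $S\setminus Y$ solves one of the new instances. We now shrink each new instance by the following rules.
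\begin{enumerate}
\item Delete every component of $G_1-W$ that avoids $Z_2$.
\item Delete a vertex outside $W'$ of degree at most one.
\item If adjacent vertices $p,q\notin W'$ both have degree two and have no common neighbour, contract $pq$. The new vertex belongs to $R$ if and only if both $p$ and $q$ did.
\end{enumerate}
Once $\cH_2$ is covered, property (b) shows that a component deleted by the first rule is a tree with at most one edge to a surviving vertex. Adding or removing such a tree does not change $\cyc$. So the first two rules are safe.

For the third rule, let $a$ and $b$ be the other neighbours of $p$ and $q$. An inclusion-minimal solution that contains $p$ or $q$ contains no second vertex of $\{a,p,q,b\}$. Likewise, a minimal solution that contains the new vertex avoids $a$ and $b$. In either case, deleting any one of these degree-two vertices has the same effect on $\cyc$ and violates no independence constraint. So the rule is safe.

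Apply the rules exhaustively. At most $|Z_2|$ trees remain outside $W'$. If $t$ edges leave such a tree, it has at most $t$ vertices of degree at least three. Its other vertices lie on $O(t)$ paths with at most two vertices each. By (a), the resulting graph $H$ has $\Ot(K)$ vertices and edges, and $X\setminus Y$ is an fvs of $H$.

Let $\Phi$ express that $S$ avoids $R$, is independent and covers $\cH_2$. By (c), every edge of $\cH_2$ has an end in $X\setminus Y$. So we have an annotated instance of size $\Ot(K)$.
\end{proof}

\subsubsection{Sparse Case}

\begin{lemma}\label{lem:sparse}
An annotated instance of size $\Ot(K)$, with $|X|\le6K$ and $k+\ell\le K$, can be decided deterministically in time $2^{O(K(\log\log K)^2/\sqrt{\log K})}$ and polynomial space.
\end{lemma}

The proof occupies the rest of this subsection. We define an integer $\Theta$ that is positive exactly for yes-instances. We then recover $\Theta$ from sums that involve only low-degree monomials, and compute these sums by Theorem~\ref{thm:contract}.

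\paragraph{Rows and links.}
Let $N\ge K$ be an $\Ot(K)$ bound on the size. Give each vertex outside $X$ a weight equal to one plus its degree plus the number of clauses that mention it. By Lemma~\ref{lem:forest}(1), there is $W\supseteq X$ with $|W|\le7K$ such that each component of $H-W$ has weight at most $2N/K$. Call the vertices of $W$ \emph{hubs}. Subdivide every edge between two hubs, and exclude the new vertex from $S$ by a unit clause.

An \emph{item} is either a component of $H-W$, with its incident edges and the clauses that mention its vertices, or a clause on hubs only. Every clause belongs to exactly one item. Items have size $\log^{O(1)}K$ and total size $O(N)$. Distribute them greedily into $J=\lceil K^{1/4}\rceil$ \emph{rows} of size $O(N/J)$. Let $V_i$ be the set of non-hubs of row $i$, and let $W_i$ be the set of hubs in its edges and clauses. Fix an integer $n_0=\Ot(K^{3/4})$, with $n_0\ge J$, that bounds every $|W_i|$.

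An \emph{attachment} is an edge between a hub and a non-hub. Order the attachments arbitrarily. A \emph{link} is a pair $a<b$ of attachments of the same component of $H-W$. We view it as an edge, possibly a loop, between their two hubs. Since components are small, there are $\Ot(K)$ links in total and $\Ot(K^{3/4})$ in each row.

\paragraph{Witnesses.}
A \emph{state} of row $i$ is a triple $\sigma_i=(S_i,A_i,F_i)$, where $S_i\subseteq V_i$ and $F_i\subseteq A_i$ are sets of links of the row. Given $x\in\{0,1\}^W$ and a state for each row, put
\[
S=\{u\in W:x_u=0\}\cup\bigcup_iS_i,\qquad A=\bigcup_iA_i,\qquad F=\bigcup_iF_i .
\]
We call $(x,\sigma_1,\dots,\sigma_J)$ a \emph{witness} if $|S|\le k$, $|A\setminus F|\le\ell$ and $|F|\le|W|$.

A \emph{piece} is a component of $H-W-S$. An attachment is \emph{alive} if neither of its ends is in $S$. Row $i$ is \emph{consistent} if the following hold.
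\begin{enumerate}
\item[(C1)] $S$ satisfies the clauses of the row.
\item[(C2)] The two attachments of each link in $A_i$ are alive and belong to the same piece.
\item[(C3)] If $a<b$ are alive attachments of one piece of the row, then $b$ is the later member of exactly one link in $A_i$.
\end{enumerate}
Let $\chi_i(\sigma_i,x)\in\{0,1\}$ indicate consistency. For fixed $\sigma_i$, the pieces of the row are fixed, and each instance of (C1)--(C3) depends on at most two bits of $x$. So consistency is a system
\begin{equation}\label{eq:system}
q_1(x)=\dots=q_K(x)=0
\end{equation}
of equations of degree at most two over $\F_2$ in the variables $x_u$, $u\in W_i$. There are $\Ot(K^{3/4})$ equations, which we pad to exactly $K$.

Let $B$ be the signed incidence matrix of hubs against links. The column of a link has entries $1$ and $-1$ at its ends, and the column of a loop is zero. Define
\[
\iota(F)=\sum_{Q\subseteq W,\ |Q|=|F|}\det(B[Q,F])^2,
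\qquad
\Theta=\sum_{\text{witnesses}}\iota(F)\prod_{i=1}^J\chi_i(\sigma_i,x).
\]
The columns of $F$ are linearly independent if and only if $F$ is a forest. So $\iota(F)>0$ if $F$ is a forest, and $\iota(F)=0$ otherwise. Each column has at most two non-zero entries, so $\iota(F)\le4^{|F|}$. By~\eqref{eq:binom}, we can fix an integer $h=O(K\log\log K)$, with $h\ge K$, such that
\begin{equation}\label{eq:mass}
\sum_{\text{witnesses}}\iota(F)\le2^h .
\end{equation}

\begin{claim}\label{cl:theta}
The instance is a yes-instance if and only if $\Theta>0$.
\end{claim}

\begin{proof}
Suppose that all rows are consistent, and consider a piece with $j\ge1$ alive attachments. By (C2) and (C3), its links in $A$ form a tree on these attachments. The piece with its alive attachments has $j-1$ more edges than non-hub vertices, and so does this set of links. Both connect the same hubs. Hence the components of $H-S$ that contain a hub correspond to the components of the multigraph $(W\setminus S,A)$, with the same difference between edges and vertices. All other components of $H-S$ are trees. In particular,
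\[
\cyc(H-S)=\cyc(W\setminus S,A).
\]
If $\Theta>0$, some consistent witness has $F$ a forest. Then $\cyc(H-S)\le|A\setminus F|\le\ell$, so $S$ is a solution. Conversely, let $S$ be a solution. In each piece, link the first alive attachment to all the others. Let $A$ be the set of these links, and let $F$ be a spanning forest of $A$. This is a consistent witness with $\iota(F)>0$.
\end{proof}

\paragraph{Approximating consistency.}
Call a multilinear integer polynomial \emph{tame} if the coefficient of each monomial of degree $t$ is divisible by $2^{\lceil t/2\rceil}$.

\begin{claim}\label{cl:tame}
For each row $i$ and state $\sigma_i$ there are tame polynomials $P_{i,\sigma_i,\lambda}$, for $\lambda=1,\dots,n_0$, in the variables $x_u$, $u\in W_i$, such that for all Boolean $x$,
\[
\chi_i(\sigma_i,x)=\sum_{\lambda=1}^{n_0}4^{-\lambda}P_{i,\sigma_i,\lambda}(x)
\qquad\text{and}\qquad
|P_{i,\sigma_i,\lambda}(x)|\le3K\,2^{\lambda}.
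\]
Each coefficient can be computed in time $2^{O(n_0)}$ and polynomial space.
\end{claim}

\begin{proof}
Write $\chi(x)=\chi_i(\sigma_i,x)$. We use the small-bias construction of~\cite{AGHP}. Put $\rho_0=0$ and $\rho_{n_0}=\chi$. For $0<\lambda<n_0$, put
\[
\rho_\lambda(x)=\Pr_{\alpha\in\F_{2^\lambda}}\Bigl[\ \sum_{t=1}^Kq_t(x)\,\alpha^{t-1}=0\ \Bigr].
\]
If~\eqref{eq:system} holds, this probability is $1$. Otherwise the sum is a non-zero polynomial in $\alpha$ and has fewer than $K$ roots. Thus $|\rho_\lambda-\chi|\le K2^{-\lambda}$ for all $0\le\lambda\le n_0$.

We show that $4^\lambda\rho_\lambda$ is represented by a tame polynomial. This is clear for $\lambda=0$. For $\lambda=n_0$ it holds because $\chi$ is an integer-valued function of at most $n_0$ bits. For other $\lambda$, identify $\F_{2^\lambda}$ with $\F_2^\lambda$. Then
\[
4^\lambda\rho_\lambda(x)=\sum_{\alpha,\beta\in\F_{2^\lambda}}(-1)^{\langle\beta,\ \sum_tq_t(x)\alpha^{t-1}\rangle}.
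\]
Each exponent is a sum over $\F_2$ of monomials $\mu$ of degree at most two. So each summand equals $\prod_\mu(1-2\mu(x))$. A multilinear monomial of degree $t$ in this product uses at least $t/2$ of the factors $-2\mu$. Hence the product is tame.

Now take $P_{i,\sigma_i,\lambda}=4^\lambda(\rho_\lambda-\rho_{\lambda-1})$. It is tame, the sum telescopes to $\chi$, and $|\rho_\lambda-\rho_{\lambda-1}|\le3K2^{-\lambda}$. We can construct the fields and evaluate $\rho_\lambda$ by exhaustive search. A coefficient is then obtained by M\"obius inversion over the subsets of its monomial.
\end{proof}

For $\vec\lambda\in\{1,\dots,n_0\}^J$, let $|\vec\lambda|=\sum_i\lambda_i$ and define the integer
\[
\Theta_{\vec\lambda}=\sum_{\text{witnesses}}\iota(F)\prod_{i=1}^JP_{i,\sigma_i,\lambda_i}(x).
\]
By Claim~\ref{cl:tame} and~\eqref{eq:mass},
\[
\Theta=\sum_{\vec\lambda}4^{-|\vec\lambda|}\,\Theta_{\vec\lambda}
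\qquad\text{and}\qquad
|\Theta_{\vec\lambda}|\le2^h(3K)^J2^{|\vec\lambda|}.
\]
Put $\Lambda=h+J\lceil\log(3Kn_0)\rceil+2=O(h)$. The terms with $|\vec\lambda|>\Lambda$ contribute at most $n_0^J\,2^h(3K)^J2^{-\Lambda}\le1/4$ in absolute value. So $\Theta$ is the integer nearest to the sum of the other terms. Each of these has $|\Theta_{\vec\lambda}|\le2^{2\Lambda-2}$, so $\Theta_{\vec\lambda}$ is determined by its residue modulo $2^{2\Lambda}$. There are at most $n_0^J=2^{O(K^{1/4}\log K)}$ vectors $\vec\lambda$. The next claim therefore completes the proof of Lemma~\ref{lem:sparse}.

\begin{claim}\label{cl:network}
For each $\vec\lambda$, we can compute $\Theta_{\vec\lambda}$ modulo $2^{2\Lambda}$ within the bounds of Lemma~\ref{lem:sparse}.
\end{claim}

\begin{proof}
A \emph{port} is a triple $(i,u,c)$ with $u\in W_i$ and $c\in\{0,1,2\}$. We call $c$ its \emph{type}. There are at most $3Jn_0=\Ot(K)$ ports, and each hub has at most $3J$. Partition the hubs greedily into $J$ \emph{columns} with $O(n_0)$ ports each. Order the hubs column by column, and the links row by row. Expanding the determinants gives
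\[
\iota(F)=\sum_{\varphi,\psi}(-1)^{\inv(\varphi)+\inv(\psi)}\prod_{f\in F}B[\varphi(f),f]\;B[\psi(f),f].
\]
Here $\varphi,\psi\colon F\to W$ range over injections with the same image that send each link to one of its ends, and $\inv$ counts inversions. Also expand each $P_{i,\sigma_i,\lambda_i}$ into monomials $\prod_{u\in T_i}x_u$.

A term of the resulting expansion of $\Theta_{\vec\lambda}$ \emph{selects} the ports $(i,u,0)$ for $u\in T_i$, the ports $(i,u,1)$ for $u\in\varphi(F_i)$, and the ports $(i,u,2)$ for $u\in\psi(F_i)$. By tameness, terms with $\sum_i|T_i|\ge4\Lambda$ vanish modulo $2^{2\Lambda}$. So we may restrict to terms that select at most $4\Lambda+2|W|=O(h)$ ports.

The \emph{profile} of a term records the following numbers:
\begin{itemize}
\item the number $t_{ijc}$ of selected ports of type $c$ in row $i$ and column $j$;
\item $|S_i|$ and $|A_i\setminus F_i|$ for each row $i$;
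\item the number of hubs with $x_u=0$ in each column.
\end{itemize}
The size conditions on witnesses and the bound on $\sum_i|T_i|$ depend only on the profile. There are $2^{O(J^2\log K)}=2^{O(\sqrt K\log K)}$ profiles, and we treat the admissible ones separately. Fix one.

Each inversion of $\varphi$ is of one of three kinds. Its two links may lie in the same row. They may lie in different rows and have their images in the same column; such inversions can be read from the selected ports of that column. The number of all other inversions is $\sum_{i<i',\,j>j'}t_{ij1}t_{i'j'1}$, which is fixed by the profile. The same holds for $\psi$.

Consequently, up to a known sign, the terms with this profile add up to
\begin{equation}\label{eq:network}
\sum_{\mathcal T}\ \prod_{i=1}^J\mathrm{row}_i(\mathcal T)\ \prod_{j=1}^J\mathrm{col}_j(\mathcal T),
\end{equation}
where $\mathcal T$ ranges over the sets of ports with the counts $t_{ijc}$, and the factors are as follows.
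\begin{itemize}
\item $\mathrm{row}_i(\mathcal T)$ is a sum over the states $\sigma_i$ with the prescribed sizes, and over the bijections $\varphi_i,\psi_i$ from $F_i$ onto the hubs selected in row $i$ with types $1$ and $2$, sending each link to one of its ends. The summand is the product of their signs, their entries of $B$, and the coefficient in $P_{i,\sigma_i,\lambda_i}$ of the monomial selected with type $0$.
\item $\mathrm{col}_j(\mathcal T)$ is zero unless each hub of the column has equally many selected ports of types $1$ and $2$, and at most one of each. Otherwise it is the sign of the inversions of the second kind in this column, times the number of choices of $x$ on the column that have the prescribed number of zeros and have $x_u=1$ whenever a port of type $0$ at $u$ is selected.
\end{itemize}
Each factor depends only on the selected ports of its own row or column. It can be computed by enumeration in time $2^{\Ot(K^{3/4})}$ and polynomial space.

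For row $i$ and column $j$, let $n_{ijc}$ be the number of their common ports of type $c$. Join them by $\lceil\log\prod_c\binom{n_{ijc}}{t_{ijc}}\rceil$ wires. These carry the lexicographic index of the selected set of common ports, and unused indices give entry zero. Then~\eqref{eq:network} is the contraction of a bipartite network with $2J$ vertices.

The product of all these binomial coefficients is at most the number of sets of $O(h)$ ports. By~\eqref{eq:binom}, the network has at most $J^2+O(h\log\log K)=O(s)$ wires, where $s=\lceil K(\log\log K)^2\rceil$. Its maximum degree is $O(J+n_0)\le s^{9/10}$, its description has length $K^{O(1)}$, and $2\Lambda=O(s)$. So Theorem~\ref{thm:contract} applies.
\end{proof}

\subsubsection{Combining the Dense and Sparse Cases}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \RIAFD]
A yes-instance has an fvs of size at most $k+\ell$. Run the $2$-approximation algorithm of~\cite{BBF}, and reject if its output has more than $2K$ vertices. Otherwise generate the instances of Lemma~\ref{lem:sparsify} one at a time, and decide each by Lemma~\ref{lem:sparse}.
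\end{proof}

\subsection{$2.58^k\,1.9^\ell$ and $2.61^k\,1.67^\ell$ Algorithms}\label{sec:258}

Throughout this section, $(c_0,c_1,c)$ is either $(0.69,\,0.1227,\,2.58)$ or $(1.003,\,0.0705,\,2.61)$. We put
\[
D_k=\frac{(2c-2)k+2\ell}{c-2}.
\]
Removing a vertex of degree at most one is always safe.

\subsubsection{Dense Case}

The following sampling step is that of~\cite{GLPPS}.

\begin{lemma}\label{lem:sample}
Let $G$ have minimum degree at least two, and let $S$ be a solution with $\deg(S)>D_k$. A vertex $v$ sampled with probability proportional to $\deg(v)-2$ belongs to $S$ with probability at least $1/c$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices and $m$ edges. Then $m\le(n-|S|+\ell)+\deg(S)$. So the probability is
\[
\frac{\deg(S)-2|S|}{2(m-n)}\ \ge\ \frac{\deg(S)-2|S|}{2(\deg(S)-|S|+\ell)} .
\]
The right side is at least $1/c$ when $(c-2)\deg(S)\ge(2c-2)|S|+2\ell$.
\end{proof}

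\subsubsection{Sparse Case}

Consider an ordering of $E(G)$. A prefix of it splits the edges at a vertex $v$ into two sides. The \emph{cost} of $v$ is $0$, $1$ or $\log3$ according as the smaller side has $0$, $1$ or at least $2$ edges. The \emph{width} of the ordering is the maximum total cost over all prefixes.

Put a bit on every edge. A function $f_v$ of the bits at $v$ is a \emph{three-state function} if, for every order of these bits, we are given an expression $f_v=a\,N_1(\tau_1)\cdots N_\delta(\tau_\delta)\,b$. Here the $N_j(\tau_j)$ are $3\times3$ matrices and $a,b$ are vectors, over a commutative ring.

\begin{lemma}\label{lem:dp}
Given three-state functions $f_v$ and an ordering of width $w$, we can compute $\sum_{\tau\in\{0,1\}^{E(G)}}\prod_vf_v$ with $\Os(2^w)$ ring operations.
\end{lemma}

\begin{proof}
Rewrite $f_v$ as a matrix product $M^v_1(\tau_1)\cdots M^v_\delta(\tau_\delta)$ whose outer dimensions are $1$ and whose inner dimensions are at most $3$. The first inner dimension can be made $2$: let $M^v_1(\tau)$ be the unit vector indexed by $\tau$, and absorb the matrix with rows $aN_1(0),aN_1(1)$ into the next factor. By symmetry, the last inner dimension can also be made $2$.

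Now process the edges in order, keeping a table indexed by the current inner index of every vertex. The table has at most $2^w$ entries. Suppose $uv$ is the $i$th edge at $u$ and the $j$th edge at $v$. To process it, apply $\sum_{\tau\in\{0,1\}}M^u_i(\tau)\otimes M^v_j(\tau)$ to the indices of $u$ and $v$.
\end{proof}

\begin{lemma}\label{lem:order}
Suppose we are given disjoint vertex sets $X,X'$ and a vertex $v_0$ such that $G-X-X'-v_0$ is a pseudoforest. Suppose that $|X|\le k$, that $\sum_{x\in X}\max\{\deg(x),2\}\le D$, and that $X'$ consists of at most $\ell$ vertices of degree two. In expected polynomial time we can find an ordering of width at most
\[
c_0k+c_1D+\ell/2+O\bigl((D+\ell)^{3/4}+\log n\bigr).
\]
\end{lemma}

\begin{proof}
Call the vertices of $X\cup X'$ hubs. Let $M=D+2\ell+1$ and $p=\lceil M^{1/3}\rceil+1$. By Lemma~\ref{lem:forest}(1), delete a set $Z$ of $O(M^{2/3})$ vertices from the pseudoforest so that each component has at most $p$ edges to hubs. The edges incident with one such component form a \emph{bundle}, and every other edge is a bundle by itself.

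Assign each bundle an independent uniform \emph{slot} in $\{1,\dots,p\}$, and list the bundles by slot. Within a bundle, order the edges by recursive centroid decomposition, after removing one vertex of the cycle if there is one. Then only $O(\log n)$ vertices of its component have non-zero cost at any time. So the non-hubs have total cost $O(|Z|+\log n)$.

Consider the prefix that ends with slot $i$, and let $\theta=i/p$. A vertex of $X'$ has expected cost at most $1/2$. Let $x\in X$ have degree $\delta$. Suppose its edges lie in $q$ bundles, and $j$ of these contain exactly one edge of $x$. If $q\le2$, its expected cost is at most $\frac12\log3<c_0+2c_1$.

Let $q\ge3$. One side is empty with probability $\theta^q+(1-\theta)^q\ge2^{1-\delta}$. One side has at most one edge with probability
\[
\theta^q+(1-\theta)^q+j\bigl(\theta(1-\theta)^{q-1}+(1-\theta)\theta^{q-1}\bigr).
\]
For $j=0$ this is minimized at $\theta=1/2$. The same holds for $j=q$, where the derivative is $q(q-1)\theta(1-\theta)(\theta^{q-3}-(1-\theta)^{q-3})$. The expression is affine in $j$, so it is always at least $(j+1)2^{1-q}$.

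Put $r=\delta-q$, so that $r\ge q-j$. Then $\delta+1\le j+2r+1\le(j+1)2^r$; for $j=0$ this uses $r\ge3$. So the last probability is at least $(\delta+1)2^{1-\delta}$. The expected cost of $x$ is therefore at most
\[
g(\delta)=\bigl(1-2^{1-\delta}\bigr)+(\log3-1)\bigl(1-(\delta+1)2^{1-\delta}\bigr).
\]
For $\delta=3,\dots,8$, the value $g(\delta)$ is at most $0.75$, $1.0944$, $1.3032$, $1.4258$, $1.4963$ and $1.5361$, respectively. For all $\delta$ it is below $1.585$. Hence $g(\delta)\le c_0+c_1\delta$ for all $\delta\ge3$ and both choices of $(c_0,c_1)$. The expected total cost of the hubs is thus at most $c_0k+c_1D+\ell/2$.

Moving a bundle with $t\le p$ hub incidences changes this cost by at most $t\log3$. The squares of these bounds sum to $O(pM)$. By McDiarmid's inequality, the cost exceeds its mean by $M^{3/4}$ with probability $\exp(-\Omega(M^{1/6}))$. The same estimate applies to the number of hub incidences in a slot, whose mean is at most $M/p$.

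For large $M$, with probability at least $1/2$ none of these $2p$ deviations occurs. In that case the hub cost varies by only $O(M^{3/4})$ inside each slot, and the ordering has the claimed width. The width is easy to compute, so we repeat until it does. For bounded $M$, any slot assignment works.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $G$ have minimum degree at least two, and suppose there is a solution $S$ with $\deg(S)\le D$. Then a solution can be found with probability at least $1/2$ in time $\Os\bigl(2^{c_0k+c_1D+\ell/2+O((D+\ell)^{3/4})}\bigr)$.
\end{lemma}

\begin{proof}
Fix the weights $d(v)=\deg_G(v)$, and order the vertices as $v_1,\dots,v_n$. Each graph $G_i=G[\{v_1,\dots,v_i\}]$ has a solution of weight at most $D$. We use iterative compression: given such a solution $X$ for $G_{i-1}$, we find one for $G_i$.

Work in characteristic two, with indeterminates $t,u,y,x_v,z_v$. For a vertex $v$ of degree $\delta$ in $G_i$, let
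\[
f_v=[v\notin R]\,x_v\,t\,u^{d(v)}\,y
+y^{\delta}(1+yz_v)\,[\text{all bits at $v$ are }0]
+y^{\delta}\,[\text{all bits at $v$ are }1].
\]
This is a three-state function, with diagonal matrices. Expand $P=\sum_\tau\prod_vf_v$. A monomial specifies the set $S$ of vertices that contribute $x_v$, and the set $L$ of vertices that contribute $z_v$. Its coefficient is $2^{a+b}$, where $a=|E(G_i[S])|$ and $b$ is the number of components of $G_i-S$ that avoid $L$. So the monomial survives exactly when $S$ is independent and $L$ meets every component of $G_i-S$.

For independent $S$, the degrees of the vertices outside $S$ sum to $|E(G_i)|+|E(G_i-S)|$. The least exponent of $y$ over all valid $L$ is therefore
\[
|E(G_i)|+|V(G_i)|+\cyc(G_i-S).
\]
Hence the required solution exists if and only if $P$ has a monomial whose degrees in $t$, $u$ and $y$ are at most $k$, $D$ and $|E(G_i)|+|V(G_i)|+\ell$, respectively.

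To test this, substitute for $x_v$ and $z_v$ random elements of a field of characteristic two and of large polynomial size. By the Schwartz--Zippel lemma, the test errs with probability at most $n^{-5}$. To compute $P$, choose at most $\ell$ edges whose removal makes $G_{i-1}-X$ a forest. On each of them insert a new vertex whose function tests equality of its two bits; this does not change $P$. Apply Lemma~\ref{lem:order}, with $X'$ the set of new vertices and $v_0=v_i$, and then Lemma~\ref{lem:dp}. We cut off the search for an ordering after polynomially many attempts.

To extract a solution, try adding each vertex in turn to a copy of $R$, and keep it there if the test still succeeds. The remaining vertices form a solution, which we verify. A union bound over the $O(n^2)$ tests gives the success probability.
\end{proof}

\subsubsection{Combining the Dense and Sparse Cases}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(1)]
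A \emph{trial of length $j$} performs the following step $j$ times. Exhaustively remove vertices of degree at most one, and sample $v$ as in Lemma~\ref{lem:sample}. Delete $v$, add its neighbours to $R$, and decrease the budget by one. The trial is abandoned if $v\in R$ or if all sampling weights are zero. After these steps, it removes vertices of degree at most one again and applies Lemma~\ref{lem:compress} with budget $k-j$ and $D=D_{k-j}$. We run $\lceil c^j\rceil$ independent trials of length $j$, for each $j=0,\dots,k$.

Fix a solution $S$. Let $p_j$ be the probability that the first $j$ samples lie in $S$, and that $j$ is the first moment at which the rest of $S$ has degree sum at most $D_{k-j}$ in the reduced graph. We claim that $\sum_jc^jp_j\ge1$. If the degree condition holds at the start, then $p_0=1$. Otherwise the first sample lies in $S$ with probability at least $1/c$, by Lemma~\ref{lem:sample}, and the claim follows by induction on $k$. A trial of length $j$ succeeds with probability at least $p_j/2$. So all trials fail with probability at most $e^{-1/2}$, and repetition reduces this further.

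A trial of length $j$ takes time $\Os\bigl(2^{\gamma_1(k-j)+\gamma_2\ell+O((k-j+\ell)^{3/4})}\bigr)$, where
\[
\gamma_1=c_0+c_1\,\frac{2c-2}{c-2},\qquad \gamma_2=\frac12+\frac{2c_1}{c-2}.
\]
For the first triple, $\gamma_1<1.359<\log2.58$ and $\gamma_2<0.924<\log1.9$. For the second, $\gamma_1<1.376<\log2.61$ and $\gamma_2<0.732<\log1.67$. The strict inequalities absorb the lower-order term. Summing over all trials gives both bounds.
\end{proof}

\section{Pseudoforest Deletion}

Both algorithms carry over with $\ell=0$. We describe what has to change.

\subsection{$2^{o(k)}$ Algorithm in Polynomial Space}

A yes-instance of \PDS{} need not have a small fvs, so we begin by producing one.

\begin{lemma}\label{lem:pdsfvs}
In polynomial time we can either reject an instance $(G,k)$ of \PDS, or compute an equivalent instance $(G',k')$ with $k'\le k$, together with an fvs of $G'$ of size at most $6k$.
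\end{lemma}

\begin{proof}
Use a $2$-approximation algorithm~\cite{Fujito,LFFW} to reject or to find $X$ such that $|X|\le2k$ and $G-X$ is a pseudoforest. Let $\mathcal C$ be the set of components of $G-X$ that contain a cycle. Delete those that have no neighbour in $X$.

Suppose that $|\mathcal C|\ge2|X|>0$. The expansion lemma~\cite{book} finds non-empty sets $X^*\subseteq X$ and $\mathcal C^*\subseteq\mathcal C$ with two properties. All neighbours of the components in $\mathcal C^*$ lie in $X^*$. Moreover, each vertex of $X^*$ can be assigned two adjacent components of $\mathcal C^*$, with no component assigned twice.

A vertex together with its two components is not a pseudoforest. So every solution has at least $|X^*|$ vertices in $X^*\cup\bigcup\mathcal C^*$. Replacing these vertices by $X^*$ again gives a solution. We may therefore delete $X^*$ and decrease $k$ by $|X^*|$, rejecting if $k$ becomes negative.

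Repeat these steps until they no longer apply. Then $|\mathcal C|\le2|X|$. Adding one vertex from each remaining cycle of $G-X$ to $X$ gives the fvs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \PDS]
Apply Lemma~\ref{lem:pdsfvs}. In annotated instances, we now ask that $H-S$ be a pseudoforest. Solutions of \PDS{} are thin. Being a pseudoforest is unaffected by pendant trees and by subdivisions. So the proof of Lemma~\ref{lem:sparsify} applies, with all conditions on $R$ and on independence omitted.

In Lemma~\ref{lem:sparse} we have $A=F$. The proof of Claim~\ref{cl:theta} shows that, for a consistent witness, $H-S$ is a pseudoforest if and only if $(W\setminus S,F)$ is one. This happens exactly when the links of $F$ can be mapped injectively to their ends. Accordingly, let $B[u,f]=1$ if $u$ is an end of $f$, and $B[u,f]=0$ otherwise. Define $\iota(F)$ with permanents in place of determinants. Then $\iota(F)>0$ exactly for pseudoforests, and still $\iota(F)\le4^{|F|}$. The rest of the proof is unchanged, except that all signs are omitted in Claim~\ref{cl:network}.
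\end{proof}

\subsection{$2.58^k$ Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:classical}(2)]
Lemma~\ref{lem:sample} holds with $\ell=0$, since a pseudoforest has no more edges than vertices. In Lemma~\ref{lem:compress}, let the bit of an edge say which of its two ends \emph{takes} it. Work over the integers, with
\[
f_v=[v\notin R]\,t\,u^{d(v)}+[\,v\text{ takes at most one edge}\,].
\]
Here $R$ is initially empty and is used only to extract a solution. This is a three-state function. Its states are ``deleted'', ``kept, no edge taken so far'' and ``kept, one edge taken so far''.

No cancellation occurs. So $t^au^b$ appears in $\sum_\tau\prod_vf_v$ exactly when some set $S\subseteq V(G_i)\setminus R$ of size $a$ and weight $b$ leaves a pseudoforest. Lemma~\ref{lem:order} applies with $X'=\varnothing$. The trials and their analysis are as before, with the first triple $(c_0,c_1,c)$, except that neighbours of sampled vertices are not added to $R$.
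\end{proof}

\section{Conclusion}

We have given deterministic subexponential algorithms for \FVS, \IFVS, \AFD{} and \PDS, using the contraction theorem of~\cite{OpenAI}, and faster single-exponential algorithms without it. We did not reach the exponent $O(K/\sqrt{\log K})$ that would match the known bound for sparse 3-SAT. One factor $\log\log K$ comes from the number of witnesses in~\eqref{eq:mass}, and the other from naming the selected ports. Can either be removed? When $\ell$ is much larger than $k$, can \AFD{} be solved in time $\Os((2+\ell/k)^{o(k)})$? Finally, is there an $\Os(2^k)$ algorithm for \FVS{} that uses only classical techniques?

\begin{thebibliography}{99}\small

\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad and R.~Peralta. Simple constructions of almost $k$-wise independent random variables. \emph{Random Structures \& Algorithms} 3, 1992.

\bibitem{BBF} V.~Bafna, P.~Berman and T.~Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. \emph{SIAM J. Discrete Math.} 12, 1999.

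\bibitem{BBG} A.~Becker, R.~Bar-Yehuda and D.~Geiger. Randomized algorithms for the loop cutset problem. \emph{J. Artif. Intell. Res.} 12, 2000.

\bibitem{BCHK} N.~Bojikian, V.~Chekan, F.~Hegerfeld and S.~Kratsch. Tight bounds for connectivity problems parameterized by cutwidth. STACS 2023. arXiv:2212.12385.

\bibitem{Claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, October 2026. \url{https://github.com/anthropics/formal-math/blob/main/eth/paper.pdf}.

\bibitem{book} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{CC} M.~Cygan, J.~Nederlof, M.~Pilipczuk, M.~Pilipczuk, J.~M.~M. van Rooij and J.~O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. \emph{ACM Trans. Algorithms} 18, 2022.

\bibitem{Fujito} T.~Fujito. Approximating node-deletion problems for matroidal properties. \emph{J. Algorithms} 31, 1999.

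\bibitem{GLPPS} K.~N. Gowda, A.~Lonkar, F.~Panolan, V.~Patel and S.~Saurabh. Improved FPT algorithms for deletion to forest-like structures. \emph{Algorithmica} 86, 2024. arXiv:2009.13949.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem{IK} Y.~Iwata and Y.~Kobayashi. Improved analysis of highest-degree branching for feedback vertex set. \emph{Algorithmica} 83, 2021.

\bibitem{Kim} E.~J. Kim, A.~Langer, C.~Paul, F.~Reidl, P.~Rossmanith, I.~Sau and S.~Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. \emph{ACM Trans. Algorithms} 12, 2016.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.

\bibitem{KPSXZ} M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

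\bibitem{LN} J.~Li and J.~Nederlof. Detecting feedback vertex sets of size $k$ in $O^\star(2.7^k)$ time. SODA 2020. arXiv:1906.12298.

\bibitem{LFFW} M.~Lin, Q.~Feng, B.~Fu and J.~Wang. An approximation algorithm for the $\ell$-pseudoforest deletion problem. \emph{Theoret. Comput. Sci.}, 2020.

\bibitem{OpenAI} OpenAI. Preprint refuting the Exponential Time Hypothesis, October 2026. Theorem D.1 is quoted here from~\cite{WW}.

\bibitem{Tsur} D.~Tsur. Subexponential parameterized algorithms for graph modification problems. arXiv:2612.04656, 2026.

\bibitem{WW} M.~Wu and M.~Wang. Counting feedback vertex sets of all sizes in subexponential time, conditionally. arXiv:2611.02548, 2026.

\end{thebibliography}

\end{document}
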